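\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\setlist[enumerate]{label=(\arabic*)}

\begin{document}

\title{Finitely presented linear groups and profinite completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finitely presented group $S$, we construct finitely presented subgroups $H<\Gamma$ of a right-angled Artin group and an embedding $H\to\Gamma\times S$ that induces an isomorphism of profinite completions. In particular, there is a Grothendieck pair of finitely presented groups in which the subgroup is linear over $\ZZ$ and in every characteristic, while the ambient group is linear over no commutative ring. We also show that linearity is not a profinite property among groups with finite classifying spaces. Finally, we find a finitely generated subgroup of $F_2\times F_2$ with the same profinite completion as a finitely generated residually finite group that is linear over no commutative ring.
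\end{abstract}

\maketitle

\noindent\textbf{AMS Classification numbers (2020)} Primary: 20E18; Secondary: 20H20, 20E26, 20F65

\section{Introduction}

A group is \emph{linear over} a commutative ring $R$ if it embeds in $\GL(d,R)$ for some $d$, and \emph{linear} if it is linear over some field. Finitely generated linear groups are residually finite, so it is natural to ask how much of their linearity is visible in their finite quotients.

A property is \emph{profinite} if, among finitely generated residually finite groups $G$, it depends only on the profinite completion $\widehat G$. An inclusion $G_1<G_2$ of such groups is a \emph{Grothendieck pair} if it induces an isomorphism $\widehat{G_1}\cong\widehat{G_2}$. Grothendieck \cite{Gro} proved that every representation of $G_1$ then extends uniquely to $G_2$. Nontrivial pairs were found by Platonov and Tavgen \cite{PT}, and finitely presented ones by Bridson and Grunewald \cite{BG}.

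Answering a question from \cite{JL} and \cite{Br26}, Jang \cite[Theorem 1.3]{Jang} recently showed that linearity is not profinite. He constructed a finitely generated Grothendieck pair in which $G_1$ is linear over $\CC$ and $G_2$ is not linear. His $G_2$ has an infinite torsion center and is still linear over the ring $\CC\times\FF_2(t)$. A second pair \cite[Theorem 1.4]{Jang} treats fields of characteristic $p\ge5$ and transcendence degree at least $2$. These results leave the following question open.

\begin{ques}\label{q:main}
Is linearity a profinite property among finitely presented groups? Is it one among groups of type $F$, that is, groups with a finite classifying space?
\end{ques}

Both answers are negative. Our main theorem says much more: the completion of a finitely presented linear group can have that of \emph{any} finitely presented group as a direct factor.

\begin{thm}\label{thm:A}
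Let $S$ be a finitely presented group. There exist finitely presented groups $H<\Gamma$ and a homomorphism $\theta:H\to S$ such that:
\begin{enumerate}
\item $\Gamma$ embeds in a right-angled Artin group;
\item the map $h\mapsto(h,\theta(h))$ induces an isomorphism $\widehat H\cong\widehat\Gamma\times\widehat S$.
\end{enumerate}
In particular, $H<\Gamma\times S$ is a Grothendieck pair whenever $S$ is residually finite.
\end{thm}

The closest earlier result we know is due to Bridson \cite{Br24}. For $S$ finitely presented and residually finite, he realizes $\widehat S$ as a retract of the completion of a finitely generated free-by-free group. The new features here are that $H$ is both linear and finitely presented. A suitable choice of $S$ gives the following strengthening of Jang's first theorem.

\begin{thm}\label{thm:B}
There is a Grothendieck pair $G_1<G_2$ of torsion-free finitely presented groups such that:
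\begin{enumerate}
\item $G_1$ is linear over $\ZZ$, and over a field of characteristic $p$ for every prime $p$;
\item $G_2$ is not linear over any commutative ring.
\end{enumerate}
\end{thm}

A different construction settles the second half of Question~\ref{q:main}.

\begin{thm}\label{thm:C}
There exist residually finite groups $G_1$ and $G_2$ of type $F$ such that:
\begin{enumerate}
\item $\widehat{G_1}\cong\widehat{G_2}$;
\item $G_1$ embeds in $\SL(10,\RR)$;
\item $G_2$ is not linear over any commutative ring.
\end{enumerate}
\end{thm}

The isomorphism in Theorem~\ref{thm:C} is not built from a homomorphism. We do not know whether a Grothendieck pair of type $F$ with these properties exists.

Next, we turn to the field of definition. Over an algebraic extension of a finite field, every finitely generated linear group is finite. If we ask only for finite generation, one pair works for all other fields at once.

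\begin{thm}\label{thm:D}
There is a Grothendieck pair $H_1<H_2$ such that:
\begin{enumerate}
\item $H_1$ embeds in $F_2\times F_2$, and hence in $\GL(4,k)$ for every field $k$ that is not algebraic over a finite field;
\item $H_2$ is not linear over any commutative ring.
\end{enumerate}
\end{thm}

Here is the idea behind Theorem~\ref{thm:A}. The fiber products of \cite{PT,BG} give connected covering spaces with infinitely many sheets whose finite covers are exactly those of the base. Finite quotients thus cannot distinguish the fiber from a point. We glue such covers along the cells of a complex $Z$ with $\pi_1Z=S$. The fundamental group of the union embeds in a graph product, but its finite quotients see the pattern $Z$ of the gluing.

Theorem~\ref{thm:C} combines the profinitely isomorphic spin groups of Aka \cite{Aka} and Kammeyer--Sauer \cite{KS} with a phenomenon studied by Douba and Tsouvalas \cite{DT}: the linearity of an amalgam of arithmetic groups can depend on whether the amalgamated subgroup is anisotropic. Theorem~\ref{thm:D} is an equivariant version of Jang's use of the universal central extension of Thompson's group $T$.

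Section~\ref{sec:prelim} collects the tools. We prove Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:A}, Theorem~\ref{thm:C} in Section~\ref{sec:C}, and Theorem~\ref{thm:D} in Section~\ref{sec:D}. These three sections are independent, and each has its own notation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Profinite completion and fiber products}

We call a homomorphism $G\to G'$ a \emph{profinite equivalence} if it induces an isomorphism $\widehat G\to\widehat{G'}$. Equivalently, $\Hom(G',\Phi)\to\Hom(G,\Phi)$ is bijective for every finite group $\Phi$. For a map of connected CW complexes, the induced map on $\pi_1$ is a profinite equivalence exactly when pullback is an equivalence between the categories of finite-sheeted covers. A direct product of two profinite equivalences is again one.

\begin{prop}\label{prop:fiber}
Let $p_i:G_i\to Q$ $(i=1,2)$ be epimorphisms of finitely presented groups, and let $P=\{(g_1,g_2):p_1(g_1)=p_2(g_2)\}$ be their fiber product.
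\begin{enumerate}
\item $P$ is finitely generated \cite[Lemma 1.1]{Br24}.
\item If $Q$ is of type $F_3$ and $\ker p_1$ is finitely generated, then $P$ is finitely presented \cite[Theorem B]{BHMS}.
\item If $\widehat Q=1$ and $H_2(Q;\ZZ)=0$, then $P\to G_1\times G_2$ is a profinite equivalence \cite[Proposition 1.2]{Br24}. If also $\ker p_1$ is finitely generated, then so is $\ker p_1\to G_1$ \cite[Section 5]{BG}.
\end{enumerate}
\end{prop}

\subsection{Graph products and the Rips construction}

The \emph{graph product} of groups $B_s$, indexed by the vertices of a finite graph, is the quotient of their free product in which adjacent vertex groups commute. Graph products of infinite cyclic groups are the right-angled Artin groups.

\begin{fact}[\cite{Green}]\label{fact:nf}
A word in the vertex groups that is trivial in the graph product can be reduced to the empty word by three moves: deleting a trivial letter, merging consecutive letters from the same vertex group, and swapping consecutive letters from adjacent vertex groups.
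\end{fact}

Hence embeddings of vertex groups induce an embedding of graph products. A graph product of right-angled Artin groups is itself right-angled Artin, so the subgroups of such groups are closed under graph products. Right-angled Artin groups are linear over $\ZZ$ \cite{HsW}. They are also linear over $\FF_p[t_1,\dots,t_r]$ for some $r$, by \cite[Theorem A]{BN} applied to $\ZZ<\GL(2,\FF_p[t])$.

\begin{lem}\label{lem:rips}
There is an exact sequence $1\to N\to B\xrightarrow{\pi}Q\to1$ in which $N$ is finitely generated, $B$ is a finitely presented subgroup of a right-angled Artin group, and $Q$ is an infinite acyclic group of type $F$ with $\widehat Q=1$.
\end{lem}
\begin{proof}
Higman's four-generator group $Q$ has the stated properties \cite{Hig,DV}. The Haglund--Wise version \cite[Section 10]{HW} of the Rips construction \cite{Rips} gives such a sequence, except that only a finite index subgroup of $B$ embeds in a right-angled Artin group. Since $\widehat Q=1$, that subgroup still maps onto $Q$, and its kernel has finite index in $N$.
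\end{proof}

\subsection{An obstruction to linearity}

Over fields, the argument for (2) below goes back to Wehrfritz \cite{Weh} and Dru\c{t}u--Sapir \cite{DS}.

\begin{lem}\label{lem:hnn}
Let $\Lambda$ be a finitely generated residually finite group, let $C<\Lambda$ be closed in the profinite topology, and put $G=\langle\Lambda,t\mid[t,c]=1\ (c\in C)\rangle$.
\begin{enumerate}
\item $G$ is residually finite.
\item Suppose that $a\in\Lambda$ has infinite order, that $\langle a\rangle\cap C=1$, and that $sas^{-1}=a^m$ for some $s\in C$ and $m\ge2$. Then $G$ is not linear over any commutative ring.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a nontrivial reduced word. Choose a finite quotient $\bar\Lambda$ in which its nontrivial letters from $\Lambda$ stay nontrivial, and those outside $C$ stay outside the image $\bar C$. The word stays reduced in the virtually free group $\langle\bar\Lambda,t\mid[t,\bar C]=1\rangle$, so it survives in a finite quotient.

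(2) By Britton's lemma, $F=\langle a,t\rangle$ is free of rank $2$. We first show that no representation $\rho:G\to\GL(d,k)$ over a field is injective on $F$. We may take $k$ algebraically closed. Since $\rho(a)$ is conjugate to $\rho(a)^m$, some power $\rho(a^r)$ with $r\ge1$ is unipotent. In positive characteristic it has finite order, and we are done.

In characteristic $0$, put $X=\log\rho(a^r)$ and $X'=\rho(t)X\rho(t)^{-1}$. Conjugation by $\rho(s)$ multiplies both by $m$. So both map the generalized $\lambda$-eigenspace of $\rho(s)$ into the generalized $m\lambda$-eigenspace, and every product of $d$ factors from $\{X,X'\}$ vanishes. Thus the free group $\langle a^r,ta^rt^{-1}\rangle$ has nilpotent image.

Now suppose $G<\GL(d,R)$. We may assume that $R$ is finitely generated. Then it has finitely many minimal primes $\mathfrak p_i$, whose intersection is nilpotent. So the kernel of $G\to\prod_i\GL(d,R/\mathfrak p_i)$ is nilpotent. But it contains an intersection of finitely many nontrivial normal subgroups of $F$, and such an intersection is a nonabelian free group.
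\end{proof}

\section{Finitely presented groups and profinite completion}\label{sec:A}

In this section we fix a finitely presented group $S$ and prove Theorems~\ref{thm:A} and~\ref{thm:B}.

\subsection{The construction of the two groups}

We begin with the pattern of the gluing. Simplices are identified with their vertex sets when convenient. The cells of a product of two simplicial complexes are the products of closed simplices.

\begin{lem}\label{lem:Z}
There are finite $2$-dimensional simplicial complexes $Y_1,Y_2$ and a connected subcomplex $Z\subset Y_1\times Y_2$ with $\pi_1Z\cong S$ such that:
\begin{enumerate}[label=(\alph*)]
\item a cell of $Y_1\times Y_2$ lies in $Z$ whenever all of its vertices do;
\item $Z$ is a union of products of two triangles;
\item for every simplex $s$ of $Y_i$, the union $Z_s$ of the cells $\sigma_1\times\sigma_2\subset Z$ with $s\subset\sigma_i$ is nonempty and connected, and $\pi_1Z_s\to\pi_1Z$ is onto.
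\end{enumerate}
\end{lem}
\begin{proof}
Let $Y$ be a finite connected simplicial $2$-complex with $\pi_1Y=S$ and vertex set $V$. Choose finite sets $A_1,A_2$ and a function $\delta:A_1\times A_2\to V$ with the following property.
\begin{enumerate}[label=$(*)$]
\item For each $v\in V$ and each $\alpha\subset A_1$ with $1\le|\alpha|\le3$, at least three $b\in A_2$ satisfy $\delta(\alpha\times\{b\})=\{v\}$. The same holds with $A_1$ and $A_2$ interchanged.
\end{enumerate}
Such a function exists: if $|A_1|=|A_2|=n$, a uniformly random one fails with probability $O(n^5(1-|V|^{-3})^{n-2})$.

Let $K_i$ be the $2$-skeleton of the simplex on $A_i$. Let $Z\subset K_1\times K_2$ be the union of the cells $\alpha\times\beta$ for which $\delta(\alpha\times\beta)$ is a simplex of $Y$. Then $\delta$ extends biaffinely to a map $\bar\delta:Z\to Y$. For a simplex $\alpha$ of $K_1$, let $Z(\alpha)\subset K_2$ be the union of the $\beta$ with $\alpha\times\beta\subset Z$.

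We claim that $Z(\alpha)$ is connected, and that $\bar\delta(x,\cdot):Z(\alpha)\to Y$ is an isomorphism on $\pi_1$ for every point $x$ of $\alpha$. For $v\in V$, choose $b_v$ with $\delta(\alpha\times\{b_v\})=\{v\}$. Then $v\mapsto b_v$ is a simplicial map $j:Y\to Z(\alpha)$, and $\bar\delta(x,j(y))=y$. For each vertex $b$ of $Z(\alpha)$, pick $v\in\delta(\alpha\times\{b\})$ and put $b^*=b_v$. This vertex is equal or adjacent to $b$, so $Z(\alpha)$ is connected. If $\{b,c\}$ is an edge of $Z(\alpha)$, then any three of $b,c,b^*,c^*$ span a simplex of $Z(\alpha)$, and $\{b^*,c^*\}$ lies in $j(Y)$. Thus every edge loop based in $j(Y)$ can be homotoped into $j(Y)$, which proves the claim.

In particular, $Z(\alpha')\subset Z(\alpha)$ is an isomorphism on $\pi_1$ when $\alpha\subset\alpha'$. So the part of $Z$ over the $1$-skeleton of $K_1$ is a connected graph of spaces whose edge maps are isomorphisms on $\pi_1$. The fundamental group of a vertex space $\{a\}\times Z(a)$ is normal in that of this part, with quotient $\pi_1K_1^{(1)}$. Adding $\alpha\times Z(\alpha)$ for a triangle $\alpha$ adds no generator and kills $\partial\alpha$ in the quotient. As $K_1$ is simply connected, $\pi_1Z(a)\to\pi_1Z$ is onto. By the claim, $\bar\delta$ and all the inclusions $\{x\}\times Z(\alpha)\subset Z$ are isomorphisms on $\pi_1$. The same holds with the factors interchanged.

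Let $Y_i$ be the barycentric subdivision of $K_i$. A simplex $\sigma$ of $Y_i$ is a chain of simplices of $K_i$, with a largest member $\max\sigma$. The cell $\sigma_1\times\sigma_2$ lies in $Z$ if and only if $\max\sigma_1\times\max\sigma_2$ does, that is, if and only if the corresponding vertex of $\sigma_1\times\sigma_2$ does. This gives (a).

Given $\alpha\times\beta\subset Z$, we can use $(*)$ to enlarge first $\beta$ and then $\alpha$ to three elements without changing $\delta(\alpha\times\beta)$. This gives (b).

Finally, for $s\subset Y_1$, the space $Z_s$ is the union of the connected sets $\sigma\times Z(\max\sigma)$ over $\sigma\supset s$. Each of them meets $s\times Z(\max s)$, whose fundamental group maps onto $\pi_1Z$. The case $s\subset Y_2$ is symmetric, so (c) holds.
\end{proof}

Next we attach a group action to each simplex. Take $\pi:B\to Q$ from Lemma~\ref{lem:rips}, fix $q\in Q\setminus\{1\}$, and order the vertices of each $Y_i$. For a simplex $\sigma=\{v_0<\dots<v_k\}$ of $Y_i$, let $\Omega_\sigma$ be the set of functions $x$ from the vertices of $Y_i$ to $Q$ with
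\[
x(v)=1\ \text{ for } v\notin\sigma,\qquad x(v_0)x(v_1)\cdots x(v_k)=q.
\]
Then $\Omega_\sigma\cap\Omega_{\sigma'}=\Omega_{\sigma\cap\sigma'}$, and this set is empty when the simplices are disjoint because $q\ne1$. We define groups $\Gamma_\sigma$ acting transitively on $\Omega_\sigma$ from the right.

\begin{itemize}
\item If $\sigma$ is a vertex, then $\Omega_\sigma$ is a point and $\Gamma_\sigma=1$.
\item If $e=\{u<v\}$ is an edge, identify $\Omega_e$ with $Q$ by $x\mapsto x(u)$. Let $\Gamma_e=B_e$ be a copy of $B$, acting by right multiplication through $\pi$.
\item If $\tau=\{u<v<w\}$ is a triangle, identify $\Omega_\tau$ with $Q^2$ by $x\mapsto(x(u),x(u)x(v))$. A point $y\in Q$ of $\Omega_{uv}$, $\Omega_{vw}$ or $\Omega_{uw}$ becomes $(y,q)$, $(1,y)$ or $(y,y)$, respectively. Let $B_\tau$ be a copy of $B\times B$, and put
\[
\Gamma_\tau=(B_{uv}*B_{vw}*B_{uw})\times B_\tau .
\]
An element $b$ of $B_{uv}$, $B_{vw}$ or $B_{uw}$ acts by right multiplication by $(\pi b,1)$, $(1,\pi b)$ or $(\pi b,\pi b)$, respectively. An element $(b_1,b_2)\in B_\tau$ acts by left multiplication by $(\pi b_1,\pi b_2)^{-1}$.
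\end{itemize}
For $\sigma'\subset\sigma$, the inclusion $\Omega_{\sigma'}\subset\Omega_\sigma$ is $\Gamma_{\sigma'}$-equivariant. For a cell $c=\sigma_1\times\sigma_2$ of $Z$, the group $\Gamma_c=\Gamma_{\sigma_1}\times\Gamma_{\sigma_2}$ acts transitively on $\Omega_c=\Omega_{\sigma_1}\times\Omega_{\sigma_2}$. Let $H_c$ be a point stabilizer.

\begin{lem}\label{lem:local}
The group $H_c$ is finitely generated, and $H_c\to\Gamma_c$ is a profinite equivalence. If $c$ is a product of two triangles, then $H_c$ is finitely presented.
\end{lem}
\begin{proof}
It suffices to treat each factor separately. For a vertex there is nothing to prove, and for an edge the stabilizer is $N<B$. For a triangle, the stabilizer of $(1,1)$ is the fiber product of the epimorphisms $B*B*B\to Q^2$ and $B\times B\to Q^2$. The second has finitely generated kernel, and $Q^2$ is acyclic, of type $F$, and without nontrivial finite quotients. Now apply Proposition~\ref{prop:fiber}.
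\end{proof}

Call the edges and triangles of $Y_1$ and $Y_2$ \emph{labels}. Let $L$ be the graph whose vertices are the labels, with two kinds of adjacency:
\begin{itemize}
\item an edge of $Y_i$ is adjacent to each triangle containing it;
\item a label $s$ of $Y_1$ is adjacent to a label $t$ of $Y_2$ if $s\times t\subset Z$.
\end{itemize}
Let $\Gamma$ be the graph product of the groups $B_s$ over $L$. It is finitely presented and embeds in a right-angled Artin group. For $c=\sigma_1\times\sigma_2\subset Z$, let $L(c)$ be the set of labels contained in $\sigma_1$ or $\sigma_2$. The graph product over $L(c)$ is exactly $\Gamma_c$.

Let $M_s$ be a finite presentation complex for $B_s$, with single vertex $*$. Let $W\subset\prod_sM_s$ be the union of the subproducts indexed by the cliques of $L$, and let $W_c$ be the union of those indexed by the cliques in $L(c)$. Then $\pi_1W=\Gamma$ and $\pi_1W_c=\Gamma_c$.

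Let $X_c\to W_c$ be the connected covering with fiber $\Omega_c$, so that $\pi_1X_c=H_c$. After choosing a corner of each cell of $W$, we may index the cells of $X_c$ by pairs consisting of a point of $\Omega_c$ and a cell of $W_c$. By equivariance, $X_{c'}$ is a subcomplex of $X_c$ when $c'\subset c$. We therefore obtain a complex
\[
X=\bigcup_{c\subset Z}X_c,\qquad X_c\cap X_{c'}=X_{c\cap c'}\quad(X_\emptyset=\emptyset),
\]
with a map $p:X\to W$. It is connected because $Z$ is, and we set $H=\pi_1X$. For a subcomplex $Z'\subset Z$, write $X(Z')=\bigcup_{c\subset Z'}X_c$.

Since the cells of $Z$ are contractible, induction on $\dim c$ gives a map $g:X\to Z$ with $g(X_c)\subset c$ for all $c$. Put $\theta=g_*:H\to S$.

\begin{prop}\label{prop:equiv}
The map $(p_*,\theta):H\to\Gamma\times S$ is a profinite equivalence.
\end{prop}
\begin{proof}
Put $X'_c=c\times W_c\subset Z\times W$. Again $X'_c\cap X'_{c'}=X'_{c\cap c'}$, and we define $X'$ and $X'(Z')$ as before. The map $f=(g,p)$ sends $X_c$ to $X'_c$ and induces the inclusion $H_c\to\Gamma_c$. By Lemma~\ref{lem:local}, pullback is an equivalence between the finite covers of $X'_c$ and those of $X_c$.

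We claim that the same holds for $X(Z')\to X'(Z')$, for every subcomplex $Z'$. We use induction on the number of cells. Write $Z'=Z''\cup c$, where $c$ is a maximal cell and $Z''\cap c=\partial c$. A finite cover of $X(Z')$ amounts to finite covers of $X(Z'')$ and $X_c$ together with an isomorphism over $X(\partial c)$, and likewise for $X'$. Pullback is an equivalence on all three pieces, so the claim follows. Hence $H\to\pi_1X'$ is a profinite equivalence.

It remains to show that $X'\subset Z\times W$ is an isomorphism on $\pi_1$. We build $X'$ from $Z\times\{*\}$. First attach each $Z_s\times M_s$ along $Z_s\times\{*\}$. By Lemma~\ref{lem:Z}(c) and van Kampen's theorem, this adds the group $B_s$ and makes it commute with all of $S$. The result has fundamental group $S\times(\ast_sB_s)$.

The only remaining cells of dimension at most $2$ are the squares $\{z\}\times\epsilon\times\epsilon'$. Here $\epsilon$ and $\epsilon'$ are $1$-cells of $M_s$ and $M_t$ for adjacent labels $s,t$, and $z$ is a vertex of a cell $c$ with $s,t\in L(c)$. Such a cell exists for every adjacent pair. Since $S$ centralizes each $B_s$, these squares impose precisely the relations $[B_s,B_t]=1$. Thus $\pi_1X'=S\times\Gamma$.
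\end{proof}

\subsection{Being finitely presented and residually finite}

\begin{lem}\label{lem:fp}
The group $H$ is finitely presented.
\end{lem}
\begin{proof}
All the groups $H_c$ are finitely generated. By van Kampen's theorem and the induction used above, each $X(Z')$ has finitely many components, all with finitely generated fundamental group.

By Lemma~\ref{lem:Z}(b), we can write $Z=c_1\cup\dots\cup c_m$, where each $c_i$ is a product of two triangles. Each $\pi_1X_{c_i}$ is finitely presented. Attach the spaces $X_{c_i}$ one at a time. Each is attached along some $X(Z')$, so each step adds finitely many generators and relations.
\end{proof}

\begin{lem}\label{lem:inj}
The map $p_*:H\to\Gamma$ is injective. In particular, $H$ is residually finite.
\end{lem}
\begin{proof}
For a label $s$, let $D_s$ be the union of the sets $\Omega_c$ with $s\in L(c)$. The actions of $B_s$ on these sets agree on overlaps. Apart from isolated vertices, $p^{-1}(M_s)$ is the covering of $M_s$ with fiber $D_s$.

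We claim that if $s,t$ are adjacent and $\omega\in D_s\cap D_t$, then some cell $c\subset Z$ satisfies $\omega\in\Omega_c$ and $s,t\in L(c)$. If $s$ is an edge of the triangle $t$, this is immediate from $\omega\in D_t$. Otherwise, say $s\subset Y_1$, $t\subset Y_2$ and $s\times t\subset Z$. Write $\omega=(x_1,x_2)$, and let $\sigma_i=\{v:x_i(v)\ne1\}$. Since $\omega\in D_s\cap D_t$, both $(\sigma_1\cup s)\times\sigma_2$ and $\sigma_1\times(\sigma_2\cup t)$ are cells of $Z$. These two cells and $s\times t$ contain all the vertices of $c=(\sigma_1\cup s)\times(\sigma_2\cup t)$. So $c\subset Z$ by Lemma~\ref{lem:Z}(a), which proves the claim.

An edge loop in $X$ is a concatenation of paths, each lying over a single $M_s$. It therefore spells a word in the vertex groups of $\Gamma$. If this word is trivial in $\Gamma$, the moves of Fact~\ref{fact:nf} reduce it to the empty word. We check that each move is realized by a homotopy in $X$.

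Deleting and merging letters of $B_s$ take place in the covering of $M_s$. For a swap of letters from $B_s$ and $B_t$, the vertex $\omega$ between the two subpaths lies in $D_s\cap D_t$. Take $c$ as in the claim. By uniqueness of lifts over $M_s$ and $M_t$, both subpaths lie in $X_c$. The swap is a homotopy in $M_s\times M_t\subset W_c$, so it lifts to the covering $X_c$. Hence the loop is null-homotopic.
\end{proof}

Proposition~\ref{prop:equiv} and Lemmas~\ref{lem:fp} and~\ref{lem:inj} prove Theorem~\ref{thm:A}.

\subsection{Representations of the two groups}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let
\[
S=\langle a,s,t\mid sas^{-1}=a^2,\ [s,t]=1\rangle.
\]
This is the torsion-free HNN extension in Lemma~\ref{lem:hnn} for $\Lambda=\ZZ[1/2]\rtimes\langle s\rangle$ and $C=\langle s\rangle$. The group $\Lambda$ is linear, hence residually finite. The subgroup $C$ is closed, being the intersection of the finite index subgroups $n\ZZ[1/2]\rtimes\langle s\rangle$ for odd $n$. So $S$ is residually finite and is not linear over any commutative ring.

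Apply Theorem~\ref{thm:A}, and put $G_1=H$ and $G_2=\Gamma\times S$. Both groups are torsion-free and finitely presented, and they form a Grothendieck pair. Part (1) holds because $G_1$ embeds in a right-angled Artin group. Part (2) holds because $G_2$ contains $S$.
\end{proof}

\section{Groups of type \texorpdfstring{$F$}{F} and profinite completion}\label{sec:C}

This section contains the proof of Theorem~\ref{thm:C}.

\subsection{The construction of the two groups}

On $\QQ^9$, with basis $e_0,\dots,e_8$, consider the forms
\[
q_1=x_0^2+\dots+x_8^2,\qquad q_2=x_0^2+\dots+x_6^2-x_7^2-x_8^2 .
\]
Let $\mathbf G_i=\Spin(q_i)$, with the integral structure coming from the Clifford algebra of $\ZZ^9$. Let $\mathbf C_i$ be the stabilizer of $e_0$, which is the spin group of $e_0^\perp$. Put
\[
U_i=\ker\bigl(\mathbf G_i(\ZZ_3)\to\mathbf G_i(\FF_3)\bigr)\times\prod_{\ell\ge5}\mathbf G_i(\ZZ_\ell),
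\]
where $\ell$ runs over primes, and let $U_i'<U_i$ be the stabilizer of $e_0$. The groups $\Lambda_i=\mathbf G_i(\QQ)\cap U_i$ and $C_i=\mathbf G_i(\QQ)\cap U_i'$ are $\{2,\infty\}$-arithmetic subgroups of $\mathbf G_i$ and $\mathbf C_i$. They are torsion-free by the congruence condition at $3$. Define
\[
G_i=\langle\Lambda_i,t\mid[t,c]=1\ (c\in C_i)\rangle .
\]

\begin{lem}\label{lem:csp}
We have $\widehat{\Lambda_i}=U_i$, and the closure of $C_i$ in it is $U_i'$.
\end{lem}
\begin{proof}
Every quadratic form in at least five variables over $\QQ_2$ is isotropic. So $\mathbf G_i$ and $\mathbf C_i$ both have $\QQ_2$-rank at least $2$. By strong approximation \cite[Theorem 7.12]{PlR}, $\Lambda_i$ is dense in $U_i$ and $C_i$ is dense in $U_i'$.

For the spin group of a form in at least eight variables, the congruence kernel is central when the sum of the local ranks at the chosen places is at least $2$ \cite{Kn}. It is then trivial if one of these places is nonarchimedean and the group is isotropic at all the nonarchimedean ones \cite[Section 3.5, Theorems 2 and 3]{PR}. Both conditions hold for $\mathbf G_i$ and $\{2,\infty\}$.
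\end{proof}

\begin{prop}
The groups $G_1$ and $G_2$ have isomorphic profinite completions.
\end{prop}
\begin{proof}
For odd $\ell$, the element $-1$ is a sum of two squares in $\ZZ_\ell$. Hence $x^2+y^2$ and $-x^2-y^2$ are isometric over $\ZZ_\ell$, and there is an isometry from $q_1$ to $q_2$ over $\ZZ_\ell$ that fixes $e_0$. These isometries give an isomorphism $U_1\to U_2$ carrying $U_1'$ onto $U_2'$.

By Lemma~\ref{lem:csp}, a homomorphism from $G_i$ to a finite group $\Phi$ amounts to a continuous homomorphism $U_i\to\Phi$ together with an element of $\Phi$ centralizing the image of $U_i'$. Thus $\Hom(G_1,\Phi)\cong\Hom(G_2,\Phi)$ naturally in $\Phi$, which gives $\widehat{G_1}\cong\widehat{G_2}$.
\end{proof}

\subsection{Being of type \texorpdfstring{$F$}{F} and residually finite}

Torsion-free $\{2,\infty\}$-arithmetic subgroups of semisimple $\QQ$-groups are of type $F$ \cite{BS}. So $\Lambda_i$ and $C_i$ are of type $F$, and hence so is the HNN extension $G_i$. Since $C_i=\Lambda_i\cap U_i'$ is closed in $\Lambda_i$, Lemma~\ref{lem:hnn}(1) shows that $G_i$ is residually finite.

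\subsection{Representations of the two groups}

The next proof is a variant of \cite[Theorem 2.1]{DT}.

\begin{prop}
The group $G_1$ embeds in $\SL(10,\RR)$.
\end{prop}
\begin{proof}
Being torsion-free, $\Lambda_1$ acts faithfully on $\RR^9$ by rational rotations. Let it act on $\RR^9\oplus\RR$, trivially on the second summand. The vector $v=(e_0,1)$ and the functional $\phi(x,y)=\langle x,e_0\rangle-y$ are $C_1$-invariant, and $\phi(v)=0$. Since $q_1$ is positive definite,
\[
\phi(\gamma v)=\langle\gamma e_0,e_0\rangle-1\ne0\qquad\text{for all }\gamma\in\Lambda_1\setminus C_1 .
\]
Choose a transcendental $\xi\in\RR$ and send $t$ to $I+\xi\,v\phi$, where $v\phi$ is the rank one map $w\mapsto\phi(w)v$. This defines a representation $G_1\to\SL(10,\RR)$ in which $t^m$ acts as $I+m\xi\,v\phi$.

Every element of $G_1\setminus\Lambda_1$ has the form $\gamma_0t^{m_1}\gamma_1\cdots t^{m_k}\gamma_k$, with $k\ge1$, all $m_j\ne0$, and $\gamma_1,\dots,\gamma_{k-1}\in\Lambda_1\setminus C_1$. Its image is a polynomial in $\xi$ with rational matrix coefficients. The coefficient of $\xi^k$ is
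\[
m_1\cdots m_k\,\phi(\gamma_1v)\cdots\phi(\gamma_{k-1}v)\;\gamma_0(v\phi)\gamma_k\ne0 .
\]
So the image is not the identity.
\end{proof}

\begin{prop}
The group $G_2$ is not linear over any commutative ring.
\end{prop}
\begin{proof}
On the span of $e_0,e_1,e_8$, the form $q_2$ is isometric over $\QQ$ to $-\det$ on the traceless $2\times2$ matrices, with $e_0$ corresponding to $\diag(1,-1)$. This gives a $\QQ$-embedding $j:\SL_2\to\mathbf G_2$ for which $j^{-1}(\mathbf C_2)$ is the diagonal torus. The group $j^{-1}(\Lambda_2)$ contains a finite index subgroup of $\SL(2,\ZZ[1/2])$. So for some $r\ge1$, the elements
\[
a=j\begin{pmatrix}1&r\\0&1\end{pmatrix},\qquad s=j\begin{pmatrix}2^r&0\\0&2^{-r}\end{pmatrix}
\]
lie in $\Lambda_2$. Then $s\in C_2$, $\langle a\rangle\cap C_2=1$, and $sas^{-1}=a^{4^r}$. Lemma~\ref{lem:hnn}(2) applies.
\end{proof}

This completes the proof of Theorem~\ref{thm:C}.

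\section{Faithful representations over arbitrary fields}\label{sec:D}

Finally, we prove Theorem~\ref{thm:D}.

\subsection{The construction of the two groups}

Thompson's group $T$ is finitely presented, infinite and simple, and $A:=H_2(T;\ZZ)\cong\ZZ^2$; see \cite[Section 5]{HL}. Let $E$ be its universal central extension. Choose a finitely generated free group $F$ mapping onto $T$, and a lift $F\to E$.

Let $\Lambda$ be a free group of rank $2$, and let $H_1$ be the fiber product of two copies of $F*\Lambda\to T*\Lambda$. For $I\subset\Lambda$, let $F_I$ and $T_I$ be the free products of copies of $F$ and $T$ indexed by $I$. Let $P_I<F_I\times F_I$ be the fiber product of two copies of $F_I\to T_I$. Since $F*\Lambda=F_\Lambda\rtimes\Lambda$ and $T*\Lambda=T_\Lambda\rtimes\Lambda$, we have $H_1=P_\Lambda\rtimes\Lambda$.

Let $E_I$ be the universal central extension of the perfect group $T_I$. Its kernel is $A_I=H_2(T_I;\ZZ)=\bigoplus_IA$. The natural maps $E\to E_I$ combine to give a lift $\epsilon:F_I\to E_I$. It is onto because $E_I$ is perfect and $A_I$ is central. Define a homomorphism
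\[
\iota_I:P_I\to(F_I\times A_I)\times F_I,\qquad(x,y)\mapsto\bigl((x,\epsilon(x)^{-1}\epsilon(y)),y\bigr).
\]
This construction is natural with respect to injections of index sets. In particular, $\iota_\Lambda$ is $\Lambda$-equivariant, so it gives an embedding
\[
H_1\to H_2:=(F_\Lambda\times A_\Lambda\times F_\Lambda)\rtimes\Lambda .
\]

\begin{prop}
The embedding $H_1\to H_2$ is a profinite equivalence.
\end{prop}
\begin{proof}
First let $I$ be finite. Then $E_I$ is finitely presented and $H_2(E_I;\ZZ)=0$. A finite quotient of $E_I$ is perfect. It is also abelian, because $\widehat{T_I}=1$ forces it to equal the image of $A_I$. Hence $\widehat{E_I}=1$. The image of $\iota_I$ is the fiber product of the epimorphisms $(x,z)\mapsto\epsilon(x)z$ and $\epsilon$ onto $E_I$. So $\iota_I$ is a profinite equivalence by Proposition~\ref{prop:fiber}(3).

For a finite group $\Phi$, the functor $\Hom(\cdot,\Phi)$ turns direct limits into inverse limits. Thus $\iota_\Lambda$ is also a profinite equivalence. A homomorphism $K\rtimes\Lambda\to\Phi$ is a pair of homomorphisms $\rho:K\to\Phi$ and $\eta:\Lambda\to\Phi$ such that $\rho(\lambda\cdot k)=\eta(\lambda)\rho(k)\eta(\lambda)^{-1}$. For each $\lambda$, this is an equality between two elements of $\Hom(K,\Phi)$. For $K=F_\Lambda\times A_\Lambda\times F_\Lambda$, it can therefore be tested on $P_\Lambda$. Hence $\Hom(H_2,\Phi)\to\Hom(H_1,\Phi)$ is bijective.
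\end{proof}

\subsection{Being finitely generated and residually finite}

The group $H_1$ is finitely generated by Proposition~\ref{prop:fiber}(1). The group $H_2$ is generated by $\Lambda$ and one copy of $F\times A\times F$. It embeds in $(F*\Lambda)^2\times(A\wr\Lambda)$, which is residually finite because $A$ is abelian \cite{Gru}. So $H_1<H_2$ is a Grothendieck pair.

\subsection{Representations of the two groups}

We have $H_1<(F*\Lambda)^2<F_2\times F_2$. A field that is not algebraic over a finite field contains $\ZZ$ or some $\FF_p[t]$, and $\SL_2$ over each of these rings contains $F_2$. This proves part (1) of Theorem~\ref{thm:D}. Since $H_2$ contains $\ZZ\wr\Lambda$, part (2) follows from the next statement.

\begin{prop}
The group $\ZZ\wr\Lambda=\ZZ[\Lambda]\rtimes\Lambda$ is not linear over any commutative ring.
\end{prop}
\begin{proof}
Let $\rho$ be a representation into $\GL(d,R)$. We may assume that $R$ is finitely generated, hence Noetherian. The $R$-algebra $\mathcal A\subset M_d(R)$ generated by the image of the base group $\ZZ[\Lambda]$ is commutative and is a finite $R$-module. The group $\Lambda$ acts on it by conjugation. Let $J$ be its nilradical, and choose $k$ with $J^k=0$.

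The $R$-algebra $\mathcal A/J$ has finitely many automorphisms. Indeed, they permute the finitely many minimal primes $\mathfrak p$, and each domain $\mathcal A/\mathfrak p$ is generated by finitely many elements integral over $R$. So some $g\in\Lambda\setminus\{1\}$ acts trivially on $\mathcal A/J$. Then $\rho$ sends the element $g-1$ of the base group into $1+J$.

The ring $\ZZ[\Lambda]$ acts on $M_d(R)$ through $\mathrm{End}_R(M_d(R))$, which is a free $R$-module of rank $d^4$. Choose $n>d^4$ and a basis $g_1,\dots,g_n$ of a free subgroup of $\Lambda$. The alternating sum
\[
\zeta=\sum_{\sigma\in\mathrm{Sym}(n)}\mathrm{sgn}(\sigma)\,g_{\sigma(1)}\cdots g_{\sigma(n)}
\]
is nonzero in $\ZZ[\Lambda]$, but it acts as zero on $M_d(R)$. It therefore annihilates each of the $\ZZ[\Lambda]$-modules $(1+J^i)/(1+J^{i+1})\cong J^i/J^{i+1}$, for $i\ge1$. Hence the element $\zeta^k(g-1)$ of the base group lies in $\ker\rho$. This element is nonzero, because $\ZZ[\Lambda]$ has no zero divisors.
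\end{proof}

\end{document}
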